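\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{note}{Note}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}

\begin{center}
{\bf \Large Points of the Julia Set That Lie on No Holomorphic Disk.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a Baire generic complex H\'enon map in the closure of the non-persistent
tangencies, and hence for a generic moderately dissipative map in the bifurcation
locus, a generic point of $J^+$ lies on no holomorphic disk in $K^+$. The
foliation of the escaping set then has unbounded area at every point of $J^+$.
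For hyperbolic maps it has bounded area, as Bedford asked.
\end{abstract}

\section{Introduction. Disks in the Julia set.}\label{intro}

By a H\'enon map we mean a polynomial automorphism $f$ of $\C^2$ of dynamical
degree $d\geq 2$. The basic example, with Jacobian $b$, is
$$f_{c,b}(x,y)=(x^2+c-by,\ x).$$
Let $K^+$ and $K^-$ be the sets of points with bounded forward and backward
orbits. Put $J^\pm=\partial K^\pm$ and $J=J^+\cap J^-$, and let $J^*$ be the
closure of the set of saddle periodic points, which we call saddles. The escape
rate $G^+$ is continuous, vanishes exactly on $K^+$, and is pluriharmonic on
$U^+=\C^2\setminus K^+$. The form $\partial G^+$ defines a holomorphic foliation
$\mathcal F^+$ of $U^+$ \cite{HOV}.

Much of the theory rests on the Riemann surfaces contained in $J^+$. Let $\D$ be
the unit disk.

\begin{definition}
A point $z\in J^+$ is \emph{analytic} if there is a non-constant holomorphic map
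$\varphi:\D\to K^+$ with $\varphi(0)=z$.
\end{definition}

\noindent No germ of a complex curve in $K^+$, smooth or singular, passes through
a non-analytic point.

Analytic points are plentiful. The stable manifold of every saddle is dense in
$J^+$ \cite{BS2}. The Green current is laminar \cite{BLS}, so almost every point
of $J^+$ for its trace measure is analytic. The whole of $J^+$ is laminated if $f$
is hyperbolic and $|\Jac f|\leq1$ \cite{BS1}, and also for some semi-parabolic
maps \cite{RT}. A tangency between a stable and an unstable manifold need not
destroy the disks. Indeed, every point of $J^*$ is analytic when $f$ is
quasi-contracting \cite{BS8}, and there are such maps with tangencies \cite{BSR}.

Bedford \cite[Questions 9--11]{B} asked when $J^+$ carries a lamination, and when
the foliations of the Fatou components have the following property at points of
$J^+$.

\begin{definition}
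A foliation by curves of an open set has \emph{bounded area} at a point $z$ if
there is a ball $B$ centered at $z$ such that the components of the intersections
of its leaves with $B$ are closed in $B$ and have uniformly bounded area.
\end{definition}

\noindent In particular he asked whether $\mathcal F^+$ has bounded area when $f$
is hyperbolic, or merely quasi-contracting.

A lamination, or a foliation with bounded area, produces a disk through every
nearby point of $J^+$. So the weakest question of this kind is whether all points
of $J^+$ are analytic. When $|\Jac f|>1$, sources are trivial exceptions. For
dissipative maps we know of no earlier example of even one non-analytic point. We
show that for a typical bifurcating map a typical point is non-analytic, both in
the sense of Baire. We also answer Bedford's question on $\mathcal F^+$ for
hyperbolic maps.

The idea of destroying analytic structure by nested square roots is due to Wermer
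\cite{W}. Dujardin used it to construct non-laminar currents \cite{D1}. He also
found an endomorphism of $\mathbb P^2$ whose Green current is not laminar
\cite{D2}, which cannot happen for a H\'enon map. Our roots come from tangencies.
The rescaling near a saddle is the one behind the modulus of Palis \cite{P}, and
the repeated perturbation of tangencies is in the spirit of Gonchenko, Shil'nikov
and Turaev \cite{GST}.

\section{Statement of the results.}\label{results}

Let $(f_\lambda)$ be a holomorphic family of H\'enon maps of degree $d$,
parametrized by a connected complex manifold.

\begin{definition}
Let $p,q$ be saddles of $f_{\lambda_0}$, possibly equal. A \emph{tangency of
multiplicity $j$} is an isolated intersection of multiplicity $j\geq2$ between
local branches of $W^u(p)$ and $W^s(q)$. It is \emph{non-persistent} if it splits
into $j$ transverse intersections for some parameters arbitrarily close to
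$\lambda_0$. We denote by $\T$ the closure of the set of parameters with a
non-persistent tangency.
\end{definition}

\begin{theorem}\label{main}
For every $\lambda$ in a residual subset of $\T$, the map $f=f_\lambda$ has the
following properties, and so does its inverse.
\begin{enumerate}
\item The non-analytic points form a dense $G_\delta$ subset of $J^+$. Those in
$J^*$ form a dense $G_\delta$ subset of $J^*$.
\item No non-empty relatively open subset of $J^+$ is laminated by Riemann
surfaces.
\item The foliation $\mathcal F^+$ has bounded area at no point of $J^+$. The same
holds for every foliation by curves of a component of $\operatorname{int}K^+$ whose
boundary is $J^+$, such as an attracting basin.
\end{enumerate}
\end{theorem}

There is no assumption on the Jacobian, on the multipliers, or on the way the
tangencies unfold.

The bifurcation locus of a dissipative family is the closure of the set of
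parameters at which a periodic point changes type. Dujardin and Lyubich \cite{DL}
proved that tangencies persist outside this locus. They also proved that if
$|\Jac f_\lambda|<d^{-2}$ for all $\lambda$, then non-persistent homoclinic
tangencies are dense in it. For such families, called moderately dissipative, $\T$
is therefore the bifurcation locus.

\begin{corollary}
In a moderately dissipative family, properties (1)--(3) hold on a residual subset
of the bifurcation locus. In particular, for every $b$ with $0<|b|<1/4$ they hold
for $f_{c,b}$, for a generic $c$ in the (non-empty) bifurcation locus.
\end{corollary}

There is also a criterion for an individual map. Let $\alpha_p$ and $\beta_p$ be
the unstable and stable multipliers of a saddle $p$.

\begin{theorem}\label{single}
Suppose that $W^u(p)$ and $W^s(q)$ have a tangency, and that $\beta_p$ and
$\alpha_q$ generate a dense subgroup of $\C^*$. Then $f$ and $f^{-1}$ have
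properties (1)--(3).
\end{theorem}

\begin{note}
The density hypothesis holds for almost every pair of complex numbers. It cannot
be omitted, as the real maps of \cite{BSR} show. Together with \cite{BS8}, the
theorem shows that it fails at every tangency of a quasi-contracting or
quasi-expanding map.
\end{note}

\begin{theorem}\label{hyp}
If $f$ is hyperbolic and $|\Jac f|\leq1$, then $\mathcal F^+$ has bounded area at
every point of $J^+$.
\end{theorem}

\begin{note}
For connected $J$ this follows from \cite{BS7}, where $\mathcal F^+$ and the
stable lamination are shown to fit together into one lamination. For disconnected
$J$ they do not \cite{B}. We do not settle Bedford's question for maps that are
merely quasi-contracting.
\end{note}

\section{Strategy of the proof.}

Near a tangency of multiplicity $j$ between $W^u(p)$ and $W^s(q)$, stable leaves
look like the curves $y=x^j+\mathrm{const}$. Pulling such a leaf back past $p$
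flattens it onto $W^s(p)$. In the limit we obtain a $j$-fold cover of $W^s(p)$
with one branch point. If the branch point can be put anywhere, the operation can
be repeated, and no disk of definite size passes through the resulting highly
ramified places.

Sections \ref{param} and \ref{passage} contain the preliminaries and the
rescaling near a saddle.

In Section \ref{tangency} we locate the branch points. They lie in a copy of the
slice of $J^+$ by $W^u(q)$, multiplied by the powers of $\beta_p$. This set can be
very sparse. We cannot simply move the branch point with the parameter, since we
might leave $\T$. However, the tangency also takes a $j$-th root of the slice,
which makes it $j$ times denser in logarithmic coordinates, and nearby saddles
inherit this denser pattern.

In Section \ref{unfolding} we create tangencies with these new saddles, one after
another. After finitely many steps, all made inside $\T$, the branch points are as
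dense as we wish.

Section \ref{hyperbolic} treats hyperbolic maps and is independent of the rest. In
Section \ref{final} we deduce Theorems \ref{main} and \ref{single}.

\section{Parametrized stable manifolds.}\label{param}

We use three facts about H\'enon maps.
\begin{itemize}
\item[(F1)] The set $K^+$ is closed, and the forward orbit of each of its compact
subsets is bounded \cite{BS1}.
\item[(F2)] For every saddle $p$, the closure of $W^s(p)$ is $J^+$ \cite{BS2}.
\item[(F3)] For any saddles $p,q$, the set $W^u(p)\cap W^s(q)$ is contained in
$J^*$, and its transverse points are dense in $J^*$ \cite[\S9]{BLS}.
\end{itemize}
We also use the stable manifold theorem, the inclination lemma and the
Smale--Birkhoff theorem \cite{KH}.

For a saddle $p$ of period $N$ put $F_p=f^N$. The eigenvalues of $DF_p(p)$ satisfy
$|\beta_p|<1<|\alpha_p|$. There are injective holomorphic immersions
$\psi^u_p,\psi^s_p$ of $\C$ onto $W^u(p),W^s(p)$, sending $0$ to $p$, with
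$$F_p\circ\psi^u_p(t)=\psi^u_p(\alpha_pt),\qquad
F_p\circ\psi^s_p(t)=\psi^s_p(\beta_pt).$$
They are unique up to rescaling $t$, and locally they can be chosen to depend
holomorphically on the parameter.

A \emph{parametrization} of $W^s(p)$ is a map $t\mapsto\psi^s_p(a+rt)$ with
$r\neq0$. Let $\W$ be the set of all parametrizations of the stable manifolds of
all saddles. Its closure $\overline\W$ for locally uniform convergence is invariant
under affine changes of the variable $t$. A map into $W^s(p)$ is \emph{leafwise
holomorphic} if its composition with $(\psi^s_p)^{-1}$ is holomorphic. We use the
same terms for unstable manifolds.

Finally, let $\Lambda_p$ be the set of $v\in\C^*$ such that $\psi^u_p(v)$ is a
transverse intersection of $W^u(p)$ with the stable manifold of some saddle. It is
non-empty by (F3), and $\alpha_p\Lambda_p=\Lambda_p$.

\begin{lemma}\label{koebe}
Let $g_n:\{|t|<R_n\}\to W^s(q_n)$ be injective and leafwise holomorphic, with
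$R_n\to\infty$. If $g_n\to g$ locally uniformly, then there are parametrizations
$\psi_n$ of $W^s(q_n)$ with $\psi_n(0)=g_n(0)$ and $\psi_n\to g$. The same holds
for unstable manifolds.
\end{lemma}

\begin{proof}
Choose $\psi_n$ so that $\theta_n=\psi_n^{-1}\circ g_n$ satisfies $\theta_n(0)=0$
and $\theta_n'(0)=1$. By Koebe's theorem, $\theta_n$ and $\theta_n^{-1}$ converge
locally uniformly to the identity. Hence $\psi_n=g_n\circ\theta_n^{-1}\to g$.
\end{proof}

\begin{lemma}\label{onesaddle}
For any saddle $p$, every $g\in\W$ is a limit of parametrizations of $W^s(p)$.
\end{lemma}

\begin{proof}
Let $g$ parametrize $W^s(q)$. By (F3), $W^s(p)$ crosses $W^u(q)$ transversally.
Apply the inclination lemma to a negative iterate that fixes $p$ and $q$. It shows
that on any disk $g$ is a uniform limit of injective leafwise holomorphic maps
into $W^s(p)$. Now use Lemma \ref{koebe}.
\end{proof}

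\begin{lemma}\label{inherit}
Let $v\in\Lambda_p$. There are saddles $q_n$ such that the maps $\psi^u_{q_n}$,
suitably rescaled, converge to $t\mapsto\psi^u_p(v+t)$.
\end{lemma}

\begin{proof}
The point $z=\psi^u_p(v)$ is a transverse intersection of $W^u(p)$ with some
$W^s(p')$. By (F3), $W^u(p')$ crosses $W^s(p)$ transversally. By the
Smale--Birkhoff theorem, $z$ lies in a compact hyperbolic set in which saddles are
dense. Take saddles $q_n\to z$ in this set.

Local unstable manifolds vary continuously on a hyperbolic set. Apply this at
$f^{-k}(z)$ and push forward by $f^k$, with $k$ large. We see that on any disk
$\psi^u_p(v+t)$ is a uniform limit of injective leafwise holomorphic maps $g_n$
into $W^u(q_n)$. After small translations of $t$, we have $g_n(0)=q_n$. A diagonal
choice and Lemma \ref{koebe} finish the proof.
\end{proof}

\begin{lemma}\label{lift}
Let $\varphi:\D\to K^+$ be holomorphic, with $\varphi(0)\in W^s(q)$. Then
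$\varphi$ is a leafwise holomorphic map into $W^s(q)$.
\end{lemma}

\begin{proof}
Take a neighborhood $V$ of $q$ such that every point whose forward $F_q$-orbit
stays in $V$ lies in $W^s_{\rm loc}(q)$. By (F1) the maps $F_q^n\circ\varphi$ form
a normal family, and their values at $0$ tend to $q$. So for all large $n$ they
send a fixed disk around $0$ into $V$. They converge to $q$ on this disk, and by
Vitali's theorem locally uniformly on $\D$. Thus every relatively compact subdisk
is sent into $W^s_{\rm loc}(q)$ by some $F_q^n\circ\varphi$. On it,
$$(\psi_q^s)^{-1}\circ\varphi=\beta_q^{-n}\,(\psi^s_q)^{-1}\circ F_q^n\circ\varphi$$
is holomorphic.
\end{proof}

\section{Passage near a saddle.}\label{passage}

By a \emph{local equation} of a curve we mean a holomorphic submersion whose zero
set is a given local branch of the curve. In this section indices may tend to
infinity along subsequences.

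\begin{lemma}\label{zoom}
Let $\eta$ be a local equation of $W^u(p)$ at a point $z_0$. There is $\kappa\neq0$
with the following property. If $z_m\to z_0$ and
$\beta_p^{-m}\eta(z_m)\to w\in\C$, then
$$F_p^{-m}(z_m)\to\psi^s_p(\kappa w).$$
\end{lemma}

\begin{proof}
Write $\alpha,\beta,F$ for $\alpha_p,\beta_p,F_p$. The map
$(x,y)\mapsto\psi^u_p(x)+\psi^s_p(y)-p$ gives coordinates near $p$ in which both
axes are invariant and $F$ is linear on them. Hence
$$F^{-1}(x,y)=\bigl(x(\alpha^{-1}+yA),\ \beta^{-1}y(1+xB)\bigr)$$
with holomorphic functions $A,B$. Choose $\delta>0$ and $\theta<1$ so that on the
bidisk $\{|x|,|y|\leq\delta\}$
$$|\alpha^{-1}+yA|\leq\theta,\qquad \delta|B|\leq(1-\theta)/2.$$

Replacing $z_0$ by $F^{-k}(z_0)$ and $\eta$ by $\eta\circ F^k$ only changes
$\kappa$. So we may assume that $z_0=(x_*,0)$ with $|x_*|<\delta$, and that
$\eta=ye(x,y)$ with $e(z_0)\neq0$.

Suppose first that $|w/e(z_0)|<\delta/2$. Fix a large $m$ and write
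$(x_k,y_k)=F^{-k}(z_m)$. Then $|y_0|\leq\delta|\beta|^m/2$. By induction on
$k\leq m$, these points stay in the bidisk, $|x_k|\leq\theta^k\delta$, and
$$y_k=\beta^{-k}y_0\prod_{i<k}\bigl(1+x_iB(x_i,y_i)\bigr),$$
where the product has modulus between $1/2$ and $2$. For fixed $i$ we have
$(x_i,y_i)\to(\alpha^{-i}x_*,0)$ as $m\to\infty$. By dominated convergence
$(x_m,y_m)\to(0,\kappa w)$, where
$$\kappa=\frac1{e(z_0)}\prod_{i\geq0}
\bigl(1+\alpha^{-i}x_*B(\alpha^{-i}x_*,0)\bigr)\neq0.$$

For general $w$, choose $l$ so that $\beta^lw$ is small. The first case gives
$F^{-(m-l)}(z_m)\to\psi^s_p(\kappa\beta^lw)$, and we apply $F^{-l}$.
\end{proof}

Applying the lemma to $f^{-1}$, we get:

\begin{corollary}\label{zoom2}
Let $\xi$ be a local equation of $W^s(q)$ at $z_0$. There is $\kappa'\neq0$ such
that $F_q^n(z_n)\to\psi^u_q(\kappa'w)$ whenever $z_n\to z_0$ and
$\alpha_q^n\xi(z_n)\to w\in\C$.
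\end{corollary}

\begin{note}
Both statements hold for arbitrary sequences, so they give uniform convergence for
compact families of sequences.
\end{note}

\section{Stable manifolds near a tangency.}\label{tangency}

Throughout this section $W^u(p)$ and $W^s(q)$ have a tangency of multiplicity $j$
at $z_0=\psi^u_p(v_0)$. We write $\alpha=\alpha_q$ and $\beta=\beta_p$. Choose
coordinates $(x,y)$ centered at $z_0$ in which the two branches are
$$W^u(p):\ y=0,\qquad W^s(q):\ y=x^j.$$
Let $\kappa$ and $\kappa'$ be the constants of Section \ref{passage} for $\eta=y$
and $\xi=y-x^j$.

\begin{lemma}\label{graphs}
Let $v\in\Lambda_q$ and let $\delta_n\to0$ be positive. For large $n$ there is a
holomorphic function $w_n$ on $\{|x|<\delta_n\}$ such that
$$x\mapsto\bigl(x,\ x^j+\alpha^{-n}w_n(x)\bigr)$$
is a leafwise holomorphic map into the stable manifold of a saddle. Moreover,
$\sup|w_n-v/\kappa'|\to0$.
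\end{lemma}

\begin{proof}
Let $\sigma$ be a local equation of the stable manifold that crosses $W^u(q)$
transversally at $\psi^u_q(v)$. By Corollary \ref{zoom2},
$$\sigma\circ F_q^n(x,\ x^j+\alpha^{-n}w)\to\sigma\circ\psi^u_q(\kappa'w),$$
uniformly for $|x|<\delta_n$ and $w$ near $v/\kappa'$. The limit has a simple zero
at $v/\kappa'$. By Rouch\'e's theorem the left side has a unique zero $w_n(x)$
there. It is holomorphic in $x$ and tends to $v/\kappa'$ uniformly. The resulting
graph lies in $F_q^{-n}\{\sigma=0\}$.
\end{proof}

\subsection{Branched covers of $W^s(p)$.}

\begin{lemma}\label{cover}
For every $a\in(\kappa/\kappa')\beta^{\mathbb Z}\Lambda_q$, the map
$t\mapsto\psi^s_p(a+t^j)$ belongs to $\overline\W$.
\end{lemma}

\begin{proof}
Write $a=(\kappa/\kappa')\beta^lv$ with $v\in\Lambda_q$. The group
$\C^*/\alpha^{\mathbb Z}$ is compact, so the powers $\beta^{-k}$, $k\to+\infty$,
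accumulate at its identity element. Since $|\beta|<1<|\alpha|$, there is therefore
a sequence of pairs $(m,n)$, both tending to $+\infty$, with
$\beta^{-m}\alpha^{-n}\to\beta^l$.

Let $s_m$ be a $j$-th root of $\beta^m$. Apply Lemma \ref{graphs} along this
sequence with $\delta_n=|s_m|^{1/2}$, and put
$$g_m(t)=F_p^{-m}\bigl(s_mt,\ \beta^mt^j+\alpha^{-n}w_n(s_mt)\bigr),\qquad
|t|<|s_m|^{-1/2}.$$
These maps are injective and leafwise holomorphic. The second coordinate inside
the bracket, divided by $\beta^m$, tends to $t^j+\beta^lv/\kappa'$. By Lemma
\ref{zoom}, $g_m(t)\to\psi^s_p(a+\kappa t^j)$ locally uniformly. Apply Lemma
\ref{koebe} and rescale $t$.
\end{proof}

\subsection{Roots of the unstable slice.}

\begin{definition}\label{dense}
A set $\Lambda\subset\C$ is \emph{$(\epsilon,L)$-dense} if there is
$\rho\in\mathbb R$ such that for every $w$ with
$\rho\leq\operatorname{Re}w\leq\rho+L$ there is $w'$ with $|w-w'|<\epsilon$ and
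$e^{w'}\in\Lambda$. A saddle $q$ is $(\epsilon,L)$-dense if $\Lambda_q$ is.
\end{definition}

The following properties are immediate.
\begin{itemize}
\item[(D1)] The condition is unchanged when $\Lambda$ is multiplied by a nonzero
constant. By compactness it is already satisfied by a finite subset of $\Lambda$,
and it survives small displacements of this finite set. Since transverse
intersections persist, a saddle that is $(\epsilon,L)$-dense remains so for nearby
parameters.
\item[(D2)] Every saddle $q$ is $(2\pi+\log|\alpha_q|,\,L)$-dense for every $L$,
because $\Lambda_q$ is non-empty and $\alpha_q$-invariant.
\item[(D3)] If $\Lambda$ is $(\epsilon,L)$-dense, then $\{\tau:\tau^j\in\Lambda\}$
is $(\epsilon/j,L/j)$-dense.
\item[(D4)] If $\Lambda$ is $(\epsilon,L)$-dense and $L\geq\log(1/|\beta|)$, then
for every $a\in\C^*$ there is $w$ with $|w|<\epsilon$ and
$ae^w\in\beta^{\mathbb Z}\Lambda$.
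\end{itemize}

\begin{lemma}\label{root}
If $q$ is $(\epsilon,L)$-dense, then $f$ has an $(\epsilon/j,L/j)$-dense saddle.
\end{lemma}

\begin{proof}
Choose $a_n$ with $a_n^j=-\alpha^{-n}$. For $v\in\Lambda_q$ apply Lemma
\ref{graphs} with $\delta_n=|a_n|^{1/2}$. The graph meets $\{y=0\}$ at the points
$x=a_n\tau$ with $\tau^j=w_n(a_n\tau)$. By Hurwitz's theorem this equation has $j$
simple solutions converging to the $j$-th roots of $v/\kappa'$. They give
transverse intersections with $W^u(p)$.

On $W^u(p)$ we have $(x,0)=\psi^u_p(v_0+cx+O(x^2))$ with $c\neq0$. So for every
$\tau$ with $\kappa'\tau^j\in\Lambda_q$ there are points $v_n(\tau)\in\Lambda_p$
with
$$\frac{v_n(\tau)-v_0}{ca_n}\to\tau.$$
By (D3) and (D1), the set $\Lambda_p-v_0$ is $(\epsilon/j,L/j)$-dense. Since
$v_n(\tau)\to v_0$, we can choose $v\in\Lambda_p$ so close to $v_0$ that
$\Lambda_p-v$ is $(\epsilon/j,L/j)$-dense as well.

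Take the saddles $q_n$ given by Lemma \ref{inherit} for this $v$. Finitely many
transverse intersections on $W^u(p)$ account for the density of $\Lambda_p-v$.
They persist on $W^u(q_n)$, at parameters converging to the corresponding points
of $\Lambda_p-v$. By (D1), $q_n$ is $(\epsilon/j,L/j)$-dense for large $n$.
\end{proof}

\section{Unfolding the tangency.}\label{unfolding}

The first lemma is standard. We include it because we need the bound on the
multiplicity.

\begin{lemma}\label{transfer}
Suppose that $f_{\lambda_0}$ has a non-persistent tangency of multiplicity $j_0$,
and let $p,q$ be any saddles of $f_{\lambda_0}$. There are parameters arbitrarily
close to $\lambda_0$ at which $W^u(p)$ and $W^s(q)$ have a non-persistent tangency
of multiplicity at most $j_0$.
\end{lemma}

\begin{proof}
Let the given tangency be between $W^u(p_0)$ and $W^s(q_0)$. For $\lambda$ in a
small ball around $\lambda_0$, the two branches are graphs $y=u(\lambda,x)$ and
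$y=s(\lambda,x)$ over a closed disk. We may assume that $u-s$ has exactly $j_0$
zeros in this disk and none on its boundary. The discriminant $\Delta(\lambda)$ of
its Weierstrass polynomial vanishes at $\lambda_0$, but not identically.

By (F3), $W^u(p)$ crosses $W^s(p_0)$ transversally, and $W^s(q)$ crosses
$W^u(q_0)$ transversally. Shrink the ball so that these intersections persist. The
inclination lemma gives graphs $u_n$ in $W^u(p)$ and $s_n$ in $W^s(q)$,
holomorphic in $(\lambda,x)$, that converge uniformly to $u$ and $s$. The
discriminants $\Delta_n$ of $u_n-s_n$ converge to $\Delta$. By Hurwitz's theorem,
for large $n$ they are not identically zero and have zeros $\lambda_n\to\lambda_0$.
These are the required parameters.
\end{proof}

\begin{lemma}\label{bootstrap}
For all $\epsilon,L>0$, the parameters that have both a non-persistent tangency
and an $(\epsilon,L)$-dense saddle are dense in $\T$.
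\end{lemma}

\begin{proof}
Let $B$ be an open set meeting $\T$. Take $\lambda_0\in B$ with a non-persistent
tangency, of multiplicity $j_0$, and a saddle $q_0$ of $f_{\lambda_0}$. Put
$C=2\pi+\log|\alpha_{q_0}|$ and choose $k$ with $2^{-k}C\leq\epsilon$.

For $i=0,\dots,k$ we find $\lambda_i\in B$ such that $f_{\lambda_i}$ has a
non-persistent tangency of multiplicity at most $j_0$, and a saddle $q_i$ that is
$(2^{-i}C,\ j_0^{k-i}L)$-dense. For $i=0$ this is (D2).

Suppose that $\lambda_i$ has been found. By Lemma \ref{transfer} and (D1) there is
$\lambda_{i+1}\in B$ at which $q_i$ has the same density property and $W^s(q_i)$
takes part in a non-persistent tangency, of multiplicity $j$ with
$2\leq j\leq j_0$. Lemma \ref{root} provides $q_{i+1}$. The parameter $\lambda_k$
proves the lemma.
\end{proof}

\begin{definition}\label{folding}
The map $f$ is \emph{folding} if for every $g\in\W$ and every $\epsilon>0$ there
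are $j\geq2$ and $\tilde g\in\W$ such that
$$|\tilde g(t)-g(t^j)|<\epsilon\qquad\text{for all }|t|\leq1.$$
\end{definition}

\noindent It suffices to check this for $g$ in a dense subset of $\W$, since
$|t^j|\leq1$ when $|t|\leq1$.

\begin{lemma}\label{generic}
The map $f_\lambda$ is folding for all $\lambda$ in a residual subset of $\T$.
\end{lemma}

\begin{proof}
There is a countable collection of balls $B$ in the parameter space, each with a
holomorphically varying saddle $p(\lambda)$ and a holomorphic choice of
$\psi^s_{p(\lambda)}$, that accounts for every saddle of every $f_\lambda$. Fix
one of them. Fix also nonzero $a,r\in\mathbb Q[i]$ and an integer $n\geq1$, and put
$$g_\lambda(t)=\psi^s_{p(\lambda)}(a+rt).$$
Let $O$ be the set of $\lambda\in B$ for which the condition of Definition
\ref{folding} holds with $g=g_\lambda$ and $\epsilon=1/n$. This set is open. There
are countably many choices, so it is enough to show that $O\cap\T$ is dense in
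$B\cap\T$.

Let $B'\Subset B$ be an open set meeting $\T$. Choose
$L\geq\sup_{B'}\log(1/|\beta_{p(\lambda)}|)$, and choose $\epsilon>0$ so that
$$|\psi^s_{p(\lambda)}(ae^w+rt)-g_\lambda(t)|<\frac1{2n}\qquad
\text{for }\lambda\in B',\ |w|<\epsilon,\ |t|\leq1.$$
By Lemma \ref{bootstrap}, some parameter in $B'$ has a non-persistent tangency and
an $(\epsilon,L)$-dense saddle $q$. By Lemma \ref{transfer} and (D1), there is
$\lambda\in B'$ at which $q$ is still $(\epsilon,L)$-dense and $W^u(p(\lambda))$
has a non-persistent tangency with $W^s(q)$. In particular $\lambda\in\T$.

Let $j$ be the multiplicity of this tangency. By (D1), (D4) and Lemma \ref{cover},
there is $w$ with $|w|<\epsilon$ such that $\psi^s_{p(\lambda)}(ae^w+t^j)$ belongs
to $\overline\W$. So does $\psi^s_{p(\lambda)}(ae^w+rt^j)$, and therefore
$\lambda\in O$.
\end{proof}

\begin{lemma}\label{nonresonant}
Under the hypotheses of Theorem \ref{single}, $f$ is folding.
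\end{lemma}

\begin{proof}
The set $\Lambda_q\subset\C^*$ is non-empty and $\alpha_q$-invariant, so
$\beta_p^{\mathbb Z}\Lambda_q$ is dense in $\C$. By Lemma \ref{cover},
$\psi^s_p(a+rt^j)$ belongs to $\overline\W$ for all $a\in\C$ and $r\neq0$. Thus
the condition of Definition \ref{folding} holds for all parametrizations of
$W^s(p)$. They are dense in $\W$ by Lemma \ref{onesaddle}.
\end{proof}

\section{Hyperbolic maps.}\label{hyperbolic}

Let $f$ be hyperbolic with $|\Jac f|\leq1$. By \cite{BS1}, the set $J$ is locally
maximal, $J^+=W^s(J)$, and $J^+\cap K^-=J$.

We use the standard graph transform \cite{KH}. There are a compact neighborhood
$N$ of $J$ and affine bidisks $B_z$, centered at the points $z\in N$ and depending
continuously on $z$, with the following properties. Call a disk in $B_z$
\emph{horizontal} if it is a graph of slope at most $1$ over the first factor.
\begin{itemize}
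\item If $z,f(z)\in N$ and $H$ is horizontal in $B_z$, then $f(H)\cap B_{f(z)}$ is
horizontal in $B_{f(z)}$. Its preimage stays at a definite distance from the
vertical boundary of $B_z$.
\item This transform contracts the uniform distance between graphs by a definite
factor.
\item If the backward orbit of $z$ stays in $N$, the iterated transforms along
this orbit converge to a horizontal disk $H_z\ni z$, contained in the unstable
manifold of a point of $J$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{hyp}]
Let $z_0\in J^+$. Bounded area is invariant under $f$, so we may assume that the
forward orbit of $z_0$ lies in the interior of $N$.

We claim that there is $m$ with the following property: for every $y\in U^+$ close
to $z_0$, the component through $y$ of the intersection of its leaf with $B_y$ is
closed in $B_y$, and projects properly, with degree at most $m$, to the second
factor. The area of such a curve in the concentric bidisk of half the size is
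bounded in terms of $m$. So the claim implies the theorem.

Suppose that the claim fails with $m=n$ at points $y_n\to z_0$. Let $k_n+1$ be the
first time the orbit of $y_n$ leaves $N$. Then $k_n\to\infty$, and we may assume
that $z_n=f^{k_n}(y_n)$ converges to a point $z$. The backward orbit of $z$ stays
in $N$, so $z\in K^-$. Also $z\in U^+\cup J^+$, and $z\notin J$ because
$f(z)\notin\operatorname{int}N$. Hence $z\in U^+$.

The function $G^+$ is not constant on $H_z$ near $z$. Otherwise it would be a
positive constant on a component of $W^u\cap U^+$, where $W^u\supset H_z$ is the
unstable manifold of a point of $J$. By continuity it would be a positive constant
on all of $W^u$, whereas it vanishes on $J$.

Near $z$ write $G^+=\operatorname{Re}\ell$ with $\ell$ holomorphic. The level sets
of $\ell$ are the local leaves of $\mathcal F^+$. Choose a small closed disk $E$ in
the first factor such that, on the part of $H_z$ over $E$, the function
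$\ell-\ell(z)$ vanishes only at $z$. Let $m$ be the order of this zero.

Foliate $B_{y_n}$ by disks parallel to the first factor. Their $k_n$-fold graph
transforms converge to $H_z$, uniformly in the disk. So for large $n$, on each of
them, $\ell-\ell(z_n)$ has exactly $m$ zeros over $E$ and none over $\partial E$.
Pulling these zeros back by $f^{k_n}$, we get a closed analytic curve in $B_{y_n}$.
It contains $y_n$, is tangent to $\mathcal F^+$, and projects properly with degree
$m$ to the second factor. Its component through $y_n$ is the component of the
leaf. This contradicts the choice of $y_n$ once $n\geq m$.
\end{proof}

\section{Non-analytic points.}\label{final}

\begin{lemma}\label{collapse}
Let $g,g_n\in\W$ and let $N_n\to\infty$ be integers such that
$$\sup_{|t|\leq1}|g_n(t)-g(t^{N_n})|\to0.$$
Let $t_n\in\D$ satisfy $g_n(t_n)\to g(0)$. Then every uniformly bounded sequence of
holomorphic maps $\varphi_n:\D\to K^+$ with $\varphi_n(0)=g_n(t_n)$ converges
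locally uniformly to the constant $g(0)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lift}, $\varphi_n=g_n\circ\theta_n$ with $\theta_n:\D\to\C$
holomorphic and $\theta_n(0)=t_n$. Since $g$ is injective, there is $r>0$ such that
$|g_n-g(0)|>r$ on the unit circle for large $n$. By equicontinuity there is a disk
$D'$ around $0$ on which $|\varphi_n-g(0)|<r$ for large $n$. So $\theta_n(D')$
misses the unit circle, and $\theta_n(D')\subset\D$.

Put $\Theta_n=\theta_n^{N_n}:D'\to\D$. Then $\varphi_n-g\circ\Theta_n\to0$ on $D'$,
and so $\Theta_n(0)\to0$. Suppose that a subsequence of $\Theta_n$ converges to a
function that is not identically zero. This function has a zero of some finite
order $m\geq1$ at $0$, so $\Theta_n$ has exactly $m$ zeros near $0$. But every zero
of $\Theta_n$ has multiplicity at least $N_n$, a contradiction. Thus
$\Theta_n\to0$ and $\varphi_n\to g(0)$ on $D'$, and by Vitali's theorem on $\D$.
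\end{proof}

\begin{lemma}\label{conclusion}
A folding map has properties (1)--(3) of Theorem \ref{main}.
\end{lemma}

\begin{proof}
(1) Let $A_k$ be the set of $z\in J^+$ for which there is a holomorphic map
$\varphi:\D\to K^+$ with
$$\varphi(0)=z,\qquad |\varphi|\leq k,\qquad
\max_{|t|\leq1/2}|\varphi(t)-z|\geq1/k.$$
Each $A_k$ is closed by Montel's theorem, and $\bigcup_kA_k$ is the set of analytic
points. By Baire's theorem it suffices to show that $A_k$ has empty interior in
$J^+$, and that $A_k\cap J^*$ has empty interior in $J^*$.

Let $g\in\W$. Apply Definition \ref{folding} $n$ times in succession, with
$\epsilon=n^{-2}$. This gives $g_n\in\W$ and $N_n\geq2^n$ with
$$|g_n(t)-g(t^{N_n})|\leq1/n\qquad\text{for }|t|\leq1.$$
The points $g_n(0)\in J^+$ converge to $g(0)$. By Lemma \ref{collapse} they are
outside $A_k$ for large $n$. The points $g(0)$, $g\in\W$, are dense in $J^+$ by
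(F2). So $A_k$ has empty interior in $J^+$.

For $J^*$, let $g(0)$ be a transverse homoclinic point. Such points are dense in
$J^*$ by (F3). Let $\sigma$ be a local equation of the unstable manifold through
$g(0)$. Rescale $g$ so that $\sigma\circ g$ is defined on $\overline\D$ and
vanishes there only at $0$, and construct $g_n$ as before. By Rouch\'e's theorem,
$\sigma\circ g_n$ has a zero $t_n\in\D$ for large $n$. Since
$\sigma(g(t_n^{N_n}))\to0$, we have $t_n^{N_n}\to0$, and so $g_n(t_n)\to g(0)$. The
points $g_n(t_n)$ belong to $J^*$ by (F3). By Lemma \ref{collapse} they are outside
$A_k$ for large $n$.

(2) Every point of a laminated open subset of $J^+$ would be analytic, contrary to
(1).

(3) Let $\Omega$ be $U^+$, or a component of $\operatorname{int}K^+$ with
$\partial\Omega=J^+$. Suppose that the foliation of $\Omega$ has bounded area in a
ball $B$ centered on $J^+$. Take any $z\in J^+\cap B$ and points $z_n\in\Omega$
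converging to $z$. By Bishop's theorem \cite[\S15.5]{Ch}, a subsequence of the
components of leaves through $z_n$ converges to an analytic curve $Z\ni z$ in $B$.

If $\Omega\subset K^+$, then $Z\subset K^+$. If $\Omega=U^+$, then $G^+$ equals
$G^+(z_n)$ on the $n$-th component, so $G^+=0$ on $Z$ and again $Z\subset K^+$.
Thus every point of $J^+\cap B$ is analytic, contrary to (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The families $(f_\lambda)$ and $(f_\lambda^{-1})$ have the same set $\T$. By Lemma
\ref{generic}, both $f_\lambda$ and $f_\lambda^{-1}$ are folding on a residual
subset of $\T$. Apply Lemma \ref{conclusion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Passing to $f^{-1}$ exchanges the roles of $p$ and $q$ and replaces the pair
$(\beta_p,\alpha_q)$ by $(\alpha_q^{-1},\beta_p^{-1})$, which generates the same
group. So Lemmas \ref{nonresonant} and \ref{conclusion} apply to both $f$ and
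$f^{-1}$.
\end{proof}

\section{List of notations.}

\begin{center}
\begin{tabular}{|l|l|p{9.3cm}|}\hline
{\bf Notation} & {\bf Section} & {\bf Meaning}\\ \hline
$K^\pm$, $J^\pm$ & \ref{intro} & points with bounded forward or backward orbits, and the boundaries of these sets\\ \hline
$J$, $J^*$ & \ref{intro} & $J^+\cap J^-$, and the closure of the set of saddles\\ \hline
$U^+$, $G^+$, $\mathcal F^+$ & \ref{intro} & escaping set, escape rate, and the foliation defined by $\partial G^+$\\ \hline
$\T$ & \ref{results} & closure of the set of parameters with a non-persistent tangency\\ \hline
$\alpha_p$, $\beta_p$ & \ref{results} & unstable and stable multipliers of $p$\\ \hline
$F_p$ & \ref{param} & the first iterate of $f$ that fixes $p$\\ \hline
$\psi^u_p$, $\psi^s_p$ & \ref{param} & linearizing maps onto $W^u(p)$ and $W^s(p)$\\ \hline
$\W$ & \ref{param} & parametrizations of stable manifolds of saddles\\ \hline
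$\Lambda_p$ & \ref{param} & parameters of transverse intersections on $W^u(p)$\\ \hline
$\kappa$, $\kappa'$ & \ref{passage} & constants of the passages near $p$ and $q$\\ \hline
$A_k$ & \ref{final} & points of $J^+$ on a disk of size at least $1/k$, bounded by $k$\\ \hline
\end{tabular}
\end{center}

\end{document}
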